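\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}%
  {\hspace*{\fill}$\Box$\par\medskip}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\RR{{\mathcal R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nr}{nr}

\title{The density of locally soluble plane cubics,\\ by counting lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bhargava, Cremona and Fisher expressed the probability that a plane
  cubic over $\Q_p$ has a $\Q_p$-point as an explicit rational function
  of~$p$. We give a short proof of their formula that uses no recursion.
  The probability of having no point is shown to be the product of three
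  geometric series and a sum of ten explicit terms. The same argument
  applies to cubic forms in any number of variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a ternary cubic form
\[
  C(X_1,X_2,X_3)=\sum_{1\le i\le j\le k\le 3}c_{ijk}X_iX_jX_k .
\]
A form is called {\it soluble} over a field if it has a nontrivial zero
there, and {\it insoluble} if not. Let $\rho(p)$ be the probability that
$C$ is soluble over $\Q_p$ when its ten coefficients are drawn
independently from $\Z_p$ according to Haar measure. Let $\rho$ be the
limit, as $B\to\infty$, of the proportion of forms with coefficients in
$\Z\cap(-B,B)$ that are soluble over $\R$ and over every $\Q_p$. Poonen
and Voloch \cite[Thm.~3.6]{PV} showed that $\rho$ exists and equals
$\prod_p\rho(p)$.

Our aim is to give a simpler proof of the following theorem of Bhargava,
Cremona and Fisher \cite{BCF}, which evaluates the factors.

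\begin{thm}\label{mainlocal}
For every prime $p$ we have $\rho(p)=1-f(p)/g(p)$, where
\begin{align*}
f(p) &= p^9 - p^8 + p^6 - p^4 + p^3 + p^2 - 2 p + 1, \\
g(p) &= 3 (p^2+1) (p^4+1) (p^6+p^3+1).
\end{align*}
\end{thm}

Their global result follows on inserting this into the product formula.

\begin{thm}\label{main}
The density of everywhere locally soluble plane cubics over $\Q$ is
\[ \rho=\prod_p\left(1-\frac{f(p)}{g(p)}\right). \]
\end{thm}
The value of the product is approximately $0.97256$.

The proof in \cite{BCF} follows a random cubic through an algorithm that
decides solubility by repeatedly reducing modulo $p$ and rescaling
variables. The loops of the algorithm give three pairs of linear
equations in six conditional probabilities. Beneish and Keyes \cite{BK}
extended this strategy to cubic hypersurfaces, recovering
Theorem~\ref{mainlocal} as one case; they solve the resulting equations
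by computer algebra.

We describe the set of insoluble forms directly instead. If $C$ is
insoluble over $\Q_p$, then the vectors at which it takes integral values
form a lattice. In a basis of this lattice, $C$ has no primitive zero
modulo $p^3$. The forms with the latter property can be written down all
at once, and summing over the lattices contributes only geometric series.

The structure theory behind this is classical. The ultrametric inequality
for an insoluble cubic form, and the three residue forms to which it
leads, go back to Springer \cite{Sp}, in connection with the theorem of
Demyanov and Lewis on $p$-adic cubic forms in ten variables. The lattice
is the analogue of the unique maximal lattice of an anisotropic quadratic
form \cite[\S91]{OM}, and is the unit ball of a $p$-adic norm of the kind
studied by Goldman and Iwahori \cite{GI}. The enumeration of lattices by
Hermite normal form is also standard, and the counts over $\F_p$ that we
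use are among those in \cite[\S2]{BCF}. What appears to be new is the use
of this structure to compute $\rho(p)$. We prove everything needed for
Theorem~\ref{mainlocal}, apart from textbook algebra and Hasse's bound
for curves of genus one.

No prime needs separate treatment. The proof is also valid over a finite
extension of $\Q_p$, with $p$ read as a uniformiser where it is a scalar,
and as the size of the residue field in counts and measures.

Section~\ref{sec:count} contains the one lemma over finite fields that we
require, and Section~\ref{sec:proof} the proof of
Theorem~\ref{mainlocal}. In Section~\ref{sec:ext} we read off from that
proof the formula of \cite{BCF} for solubility over the maximal
unramified extension of $\Q_p$, and a closed formula for forms in
$n$ variables.

\section{Insoluble cubic forms over finite fields}\label{sec:count}

Throughout we put $t=1/p$. Let $\theta_m$ be the proportion of cubic
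forms in $m$ variables over $\F_p$ that are insoluble over $\F_p$, with
$\theta_0=1$.

\begin{lem}\label{lem:theta}
We have
\[
 \theta_1=1-t,\qquad \theta_2=\tfrac13(1-t)(1-t^2),\qquad
 \theta_3=t^3(1-t)\,\theta_2 .
\]
\end{lem}

\begin{proof}
The value of $\theta_1$ is clear. Let $C$ be insoluble, with $m=2$
or~$3$. Then $C$ has a linear factor $\ell$ over $\overline{\F}_p$. For
$m=2$ this is automatic. For $m=3$, the curve $C=0$ would otherwise be
absolutely irreducible. It would then either be smooth, with at least
$p+1-2\sqrt p>0$ rational points by Hasse's bound, or have a unique
singular point, necessarily rational.

Since $\ell$ has no nontrivial zero in $\F_p^m$, its coefficients are
linearly independent over $\F_p$. Scale the first of them to be $1$. The
conjugates of $\ell$ divide $C$, so there are two or three of them, and
two would leave a rational linear factor. Hence
\[
 C=c\,{\rm Norm}_{\F_{p^3}/\F_p}(\ell),\qquad c\in\F_p^\times .
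\]
Conversely, for any such $c$ and $\ell$ this form is insoluble, and it
determines $c$ and the three conjugates of $\ell$. There are $p^3-p$
choices of $\ell$ when $m=2$, and $(p^3-p)(p^3-p^2)$ when $m=3$. Multiply
by $(p-1)/3$, and divide by $p^4$ and $p^{10}$ respectively.
\end{proof}

\section{Proof of Theorem~\ref{mainlocal}}\label{sec:proof}

\subsection{Plan of the proof}

Let $v$ be the $p$-adic valuation, and let $e_1,e_2,e_3$ be the standard
basis of $\Q_p^3$. A vector is {\it primitive} if it lies in
$\Z_p^3\setminus p\Z_p^3$. A ternary cubic form over $\Q_p$ is {\it
integral} if its coefficients lie in $\Z_p$. We write $c_{ijk}$ for the
coefficient of $X_iX_jX_k$, whatever the order of the indices. Let $\mu$
be the Haar measure on the space of all these forms that gives the
integral ones measure~$1$. For $s\in\Z$ put
\[
  L_s(C)=\{x\in\Q_p^3 : v(C(x))\ge s\},
\]
so that $L_{s+3}(C)=pL_s(C)$.

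We call $C$ {\it reduced} if $L_0(C)=\Z_p^3$, or equivalently if
$v(C(x))\in\{0,1,2\}$ for all primitive $x$. A reduced form is insoluble
over $\Q_p$. Let $\RR$ be the set of reduced forms. After two lemmas in
Section~\ref{sec:prelim}, we express $1-\rho(p)$ in terms of $\mu(\RR)$ in
Section~\ref{sec:lattices}, and compute $\mu(\RR)$ in
Section~\ref{sec:reduced}.

\subsection{Preliminaries}\label{sec:prelim}

The property of degree three that we exploit is that a cubic polynomial
without a root is irreducible.

\begin{lem}\label{lem:newton}
Let $C$ be insoluble over $\Q_p$, and let $x,y\in\Q_p^3$ be linearly
independent. For $0\le i\le3$, the coefficient $a_i$ of $X^{3-i}Y^i$ in
$C(Xx+Yy)$ satisfies
\[
  3v(a_i)\ \ge\ (3-i)\,v(C(x))+i\,v(C(y)).
\]
\end{lem}

\begin{proof}
We have $a_0=C(x)\ne0$ and $a_3=C(y)\neq0$. The cubic polynomial
$C(Xx+y)$ has no root in $\Q_p$, so is irreducible. Its three roots are
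therefore conjugate, and each has valuation $(v(a_3)-v(a_0))/3$. Up to
sign, $a_i/a_0$ is a sum of products of $i$ roots.
\end{proof}

\begin{lem}\label{lem:lattice}
If $C$ is insoluble over $\Q_p$, then each $L_s(C)$ is a $\Z_p$-lattice
in $\Q_p^3$, and $C$ is integral if and only if $L_0(C)\supseteq\Z_p^3$.
\end{lem}

\begin{proof}
We have $v(C(x+y))\ge\min\{v(C(x)),v(C(y))\}$, by Lemma~\ref{lem:newton}
if $x,y$ are independent and by homogeneity if not. So $L_s(C)$ is a
$\Z_p$-module. It is open since $C$ is continuous, and bounded since
$v(C(x))$ is bounded on the compact set of primitive vectors. Thus it is
a lattice.

If $C$ is integral then clearly $L_0(C)\supseteq\Z_p^3$. Conversely, if
$L_0(C)\supseteq\Z_p^3$, then Lemma~\ref{lem:newton} for the pairs
$e_i,e_j$ shows that all coefficients other than $c_{123}$ lie in $\Z_p$.
So does $c_{123}$, because the sum of all ten is $C(1,1,1)\in\Z_p$.
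\end{proof}

In particular, $\RR$ is the set of integral forms with no primitive zero
modulo~$p^3$, and so is measurable.

\subsection{The sum over lattices: passage to reduced forms}
\label{sec:lattices}

\begin{prop}\label{prop:sum}
We have
\[
  1-\rho(p)=\frac{\mu(\RR)}{(1-t^8)(1-t^9)(1-t^{10})}.
\]
\end{prop}

\begin{proof}
By Hermite normal form, each lattice containing $\Z_p^3$ is
$A^{-1}\Z_p^3$ for exactly one integer matrix
\[
 A=\begin{pmatrix} p^{b_1}&a_{12}&a_{13}\\ 0&p^{b_2}&a_{23}\\
   0&0&p^{b_3}\end{pmatrix},
 \qquad b_j\ge0,\quad 0\le a_{ij}<p^{b_j}.
\]
There are $p^{b_2+2b_3}$ such matrices with a given diagonal. Now
$L_0(C)=A^{-1}\Z_p^3$ if and only if $C\circ A^{-1}$ is reduced. So by
Lemma~\ref{lem:lattice},
\begin{equation}\label{eq:partition}
  \{\text{integral forms insoluble over }\Q_p\}=\bigsqcup_A\ \RR\circ A .
\end{equation}
The linear map $C\mapsto C\circ A$ is triangular in the lexicographically
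ordered basis of monomials. Its determinant is $p^{10(b_1+b_2+b_3)}$,
since the product of the ten monomials is $(X_1X_2X_3)^{10}$. Hence
$\mu(\RR\circ A)=t^{10(b_1+b_2+b_3)}\mu(\RR)$, and
\[
  1-\rho(p)=\mu(\RR)\sum_{b_1,b_2,b_3\ge0}t^{10b_1+9b_2+8b_3},
\]
as required.
\end{proof}

\subsection{The reduced forms: computation of $\mu(\RR)$}
\label{sec:reduced}

If $C$ is reduced then $L_3(C)=p\Z_p^3$. By Lemma~\ref{lem:lattice}, the
quotients $V_s=L_s(C)/p\Z_p^3$ therefore form a {\it flag} of subspaces
\[
  \F_p^3=V_0\supseteq V_1\supseteq V_2\supseteq V_3=0,
\]
in which repetitions are allowed. The {\it type} of a flag is the
nondecreasing triple $r=(r_1,r_2,r_3)$ in which each $s\in\{0,1,2\}$
occurs $n_s=\dim V_s/V_{s+1}$ times. There are ten types. Let $F(r)$ be
the number of flags of type~$r$.

The group $\GL_3(\Z_p)$ preserves $\RR$ and $\mu$, and acts transitively
on the flags of each type. So it suffices to measure the reduced forms
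with the standard flag $V_s=\langle \bar e_i : r_i\ge s\rangle$. By
definition, these are exactly the forms that satisfy
\begin{equation}\label{eq:standard}
  v(C(x))=\min\{r_i : x_i\in\Z_p^\times\}
  \quad\text{for all primitive } x.
\end{equation}

\begin{lem}\label{lem:box}
A form $C$ satisfies \eqref{eq:standard} if and only if
\begin{enumerate}
\item[\rm(a)] $3v(c_{ijk})\ge r_i+r_j+r_k$ for all $i,j,k$; and
\item[\rm(b)] for each $s\in\{0,1,2\}$, the residue form
\[
  C_s=\sum_{\substack{i\le j\le k\\ r_i=r_j=r_k=s}}
      p^{-s}c_{ijk}X_iX_jX_k \pmod p,
\]
in the $n_s$ variables $X_i$ with $r_i=s$, is insoluble over $\F_p$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that \eqref{eq:standard} implies (a). The form $C$ is
insoluble and $v(C(e_i))=r_i$, so Lemma~\ref{lem:newton} gives (a)
whenever two indices coincide. If $i,j,k$ are distinct, we may order them
so that either $r_j=r_k$ or $(r_i,r_j,r_k)=(0,1,2)$. In both cases
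$v(C(e_j+e_k))=r_j$. The coefficient of $XY^2$ in $C(Xe_i+Y(e_j+e_k))$ is
\[ c_{ijj}+c_{ijk}+c_{ikk}. \]
By Lemma~\ref{lem:newton}, this sum and its two outer terms have
valuation at least $(r_i+2r_j)/3$, and hence so does $c_{ijk}$. In the
first case this is (a). In the second it says that $v(c_{ijk})\ge2/3$, so
$v(c_{ijk})\ge1$, which is again~(a).

It remains to show that, given (a), conditions \eqref{eq:standard} and
(b) are equivalent. Let $x$ be primitive, let $s$ be the minimum in
\eqref{eq:standard}, and put $w_i=r_i+3v(x_i)$. Then $w_i\ge s$, with
equality only if $r_i=s$. By (a),
\begin{equation}\label{eq:term}
  v(c_{ijk}x_ix_jx_k)\ \ge\ \tfrac13(w_i+w_j+w_k).
\end{equation}
So every term of $C(x)$ has valuation at least $s$, and greater than $s$
unless $r_i=r_j=r_k=s$. Therefore
\[
  p^{-s}C(x)\equiv C_s\bigl((\bar x_i)_{r_i=s}\bigr)\pmod p .
\]
As $x$ runs over the primitive vectors with a given $s$, the argument of
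$C_s$ runs over precisely the nonzero vectors of $\F_p^{n_s}$. Hence
$v(C(x))=s$ for all these $x$ if and only if $C_s$ is insoluble.
\end{proof}

\begin{prop}\label{prop:reduced}
Put $N(r)=\sum_{i\le j\le k}\lceil (r_i+r_j+r_k)/3\rceil$. The set of
reduced forms whose flag has type $r$ has measure
\[
  F(r)\,\theta_{n_0}\theta_{n_1}\theta_{n_2}\,t^{N(r)} .
\]
\end{prop}

\begin{proof}
Condition (a) confines each coefficient to an ideal of $\Z_p$, and
defines a set of measure $t^{N(r)}$. On this set $C_0,C_1,C_2$ are
uniformly distributed, and they are independent since they involve
different coefficients. So a proportion
$\theta_{n_0}\theta_{n_1}\theta_{n_2}$ of the set satisfies~(b). Each of
the $F(r)$ flags contributes equally.
\end{proof}

\subsection{Conclusion}

The table lists the ten types. The last column is computed from
Lemma~\ref{lem:theta}. To check $N(r)$, add the number of monomials with
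$r_i+r_j+r_k\ge1$ to the number with $r_i+r_j+r_k\ge4$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 r & N(r) & F(r) & F(r)\,\theta_{n_0}\theta_{n_1}\theta_{n_2}\\ \hline
 000,\ 111,\ 222 & 0,\ 10,\ 20 & 1 & t^3(1-t)\,\theta_2\\
 001,\ 002,\ 112 & 6,\ 9,\ 16 & p^2+p+1 & t^{-2}(1-t^3)\,\theta_2\\
 011,\ 022,\ 122 & 9,\ 16,\ 19 & p^2+p+1 & t^{-2}(1-t^3)\,\theta_2\\
 012 & 13 & (p+1)(p^2+p+1) & 3t^{-3}(1-t^3)\,\theta_2
\end{array}
\]
By Proposition~\ref{prop:reduced},
\begin{align*}
 \mu(\RR)/\theta_2
  &= t^3(1-t)(1+t^{10}+t^{20})\\
  &\qquad +(1-t^3)(t^4+2t^7+3t^{10}+2t^{14}+t^{17})\\
  &= t^3+t^7+t^{10}-2t^{13}+t^{14}-t^{17}-t^{20}+t^{23}-t^{24}\\
  &= t^3(1-t^{10})(1+t^4+t^7-t^{10}+t^{11}).
\end{align*}
Proposition~\ref{prop:sum} now gives
\[
 1-\rho(p)
 =\frac{(p-1)(p^2-1)(p^{11}+p^7+p^4-p+1)}{3(p^8-1)(p^9-1)} .
\]
Since $p^{11}+p^7+p^4-p+1=(p^2+p+1)f(p)$, the numerator is
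$(p^2-1)(p^3-1)f(p)$. The denominator is $(p^2-1)(p^3-1)g(p)$. This
proves Theorem~\ref{mainlocal}, and with it Theorem~\ref{main}.

\section{Points over unramified extensions, and forms in any number of
variables}\label{sec:ext}

Write $\Q_p^{\nr}$ for the maximal unramified extension of $\Q_p$. The
next result is due to Bhargava, Cremona and Fisher \cite[\S4]{BCF}. Its
product shape is explained by the fact that only one of the ten types
contributes.

\begin{thm}\label{thm:nr}
A random ternary cubic form over $\Z_p$ is insoluble over $\Q_p^{\nr}$
with probability
\[
 \frac{p^{11}(p-1)(p^2-1)(p^3-1)}{(p^8-1)(p^9-1)(p^{10}-1)} .
\]
\end{thm}

\begin{proof}
Let $C$ satisfy \eqref{eq:standard}. If some $n_s\ge2$, then the
restriction of $C_s$ to two of its variables is an irreducible binary
cubic over $\F_p$. This has a simple root over $\F_{p^3}$, which lifts by
Hensel's lemma to a nontrivial zero of $C$ over $\Q_p^{\nr}$.

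Otherwise $r=(0,1,2)$. For a nonzero vector $x$ over $\Q_p^{\nr}$, those
$w_i=r_i+3v(x_i)$ that are finite are distinct modulo $3$. If $w_i$ is
the least of them, then $c_{iii}x_i^3$ has valuation $w_i$, and by
\eqref{eq:term} all other terms of $C(x)$ have larger valuation. So
$C(x)\ne0$.

Thus the reduced forms that remain insoluble over $\Q_p^{\nr}$ are those
of type $(0,1,2)$. By the table they have measure
$t^{10}(1-t)(1-t^2)(1-t^3)$. The substitutions in \eqref{eq:partition} do
not affect solubility over $\Q_p^{\nr}$, so we obtain the result on
dividing by $(1-t^8)(1-t^9)(1-t^{10})$, as in Proposition~\ref{prop:sum}.
\end{proof}

For forms in $n$ variables, a type is a nondecreasing $n$-tuple $r$ with
entries in $\{0,1,2\}$. Define $n_s$ and $N(r)$ as before, and let $F(r)$
count flags of type $r$ in $\F_p^n$. Explicitly,
$F(r)=P_n/(P_{n_0}P_{n_1}P_{n_2})$, where $P_m=\prod_{i=1}^m(p^i-1)$. The
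probabilities determined by Beneish and Keyes \cite{BK} are then given by
a single formula.

\begin{thm}\label{thm:n}
Let $n\ge1$ and $D=\binom{n+2}{2}$. A random cubic form in $n$ variables
over $\Z_p$ is insoluble over $\Q_p$ with probability
\[
 \prod_{i=0}^{n-1}\frac1{1-t^{D-i}}\ \cdot
 \sum_{r}F(r)\,\theta_{n_0}\theta_{n_1}\theta_{n_2}\,t^{N(r)},
\]
where the sum is over the types with $n_0,n_1,n_2\le3$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:newton}, \ref{lem:lattice} and~\ref{lem:box} and
Proposition~\ref{prop:reduced} hold with the same proofs, the last step
of Lemma~\ref{lem:lattice} being applied to each triple of variables. In
Proposition~\ref{prop:sum}, there are now $p^{\sum_j(j-1)b_j}$ matrices
with a given diagonal, and the product of the monomials is
$(X_1\cdots X_n)^D$. This gives the first factor. Finally $\theta_m=0$
for $m\ge4$, by Chevalley's theorem that a form over a finite field is
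soluble if its number of variables exceeds its degree.
\end{proof}

For $n\ge10$ the sum is empty. For $n=9$ it has one term, with
$n_0=n_1=n_2=3$ and $N(r)=219$. The probability is then asymptotic to
$1/(27p^{201})$ as $p\to\infty$, in agreement with \cite[\S1]{BK}.

\end{document}
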